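\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\barh}{\bar h}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}

\title[The entropy of optimal matchings on the line]{The entropy of optimal matchings on the line\\ from a single two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the assignment of $N$ white points to $N$ black points on a line, with linear cost. Caracciolo, Erba and Sportiello counted the optimal matchings. For random instances, they also found the scaling limit and the first two moments of the logarithm $S_N$ of this number.

We give a short proof of these results. The joint law of the levels of two random arches of a lattice path is an explicit combination of binomial coefficients. Its Gaussian limit yields the means and the variances, in both ensembles, through one Beta integral. No hypergeometric identity and no singularity analysis is needed, and the error bound for the second moment improves by a factor $\log N$.
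\end{abstract}
\maketitle

\section{Introduction}

\noindent
In the Euclidean Assignment Problem one is given $N$ white points $w_i$ and $N$ black points $b_i$, and looks for the permutations $\pi$ that minimise
\[
H(\pi)=\sum_{i=1}^N |w_i-b_{\pi(i)}|^p .
\]
When the points are distinct and lie on a line, the nature of the solution depends on the exponent:
\begin{itemize}
\item for $p>1$, the points are matched in increasing order \cite{BCS};
\item for $0<p<1$, the links of an optimal matching do not cross \cite{McCann};
\item for $p=1$, the ordered matching and the non-crossing Dyck matching are both optimal \cite{BCS,CDES}, and typically so are many others.
\end{itemize}
The last case is our subject. Caracciolo, Erba and Sportiello \cite{CES} described the optimal matchings, computed their number $Z$, and studied the entropy $S_N=\log Z$ of a random instance. They obtain its first two moments in two ways. One integrates Brownian transition densities, first over space and then over time, with the help of a hypergeometric transformation. The other applies singularity analysis to series involving generalized polylogarithms. We know of no later proof. Our aim is to reach the same conclusions by an elementary count.

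\subsection{Summary of results}

Let $p_1<\dots<p_{2N}$ be the points. Let $h_t$ be the number of white points minus the number of black points among the first $t$, so that $(h_0,\dots,h_{2N})$ is a path with steps $\pm1$ from $0$ to $0$. Step $t$ is \emph{opening} if $|h_t|>|h_{t-1}|$, and \emph{closing} otherwise. Its \emph{level} is $\barh_t=\max(|h_{t-1}|,|h_t|)$. As in \cite{CES}, we consider two ensembles:
\begin{description}
\item[Bridges (B)] the path is uniform among all $\binom{2N}{N}$ possibilities, as happens for i.i.d.\ points;
\item[Excursions (E)] the path is uniform among the $\frac1{N+1}\binom{2N}{N}$ non-negative ones, the Dyck paths.
\end{description}
Averages are written $\av{\cdot}$, Euler's constant is $\gamma$, and
\[
s_N=\frac{S_N-\frac12N\log N}{N}.
\]

\begin{theorem}\label{thm}
Let $p=1$.
\begin{enumerate}
\item[(a)] A matching is optimal if and only if, for every $t$, exactly $|h_t|$ of its links pass over the interval $(p_t,p_{t+1})$. The number of optimal matchings is $Z=\prod_{t\ \mathrm{closing}}\barh_t$.
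\item[(b)] In law and with all moments, $s_N$ converges to $s=\int_0^1\log|\sqrt2\,X_\tau|\,d\tau$, where $X$ is the standard Brownian bridge in ensemble $\rB$, and the standard Brownian excursion in ensemble $\rE$.
\item[(c)] For $k=1,2$ we have $\av{s_N^k}=\av{s^k}+\bigO(N^{-1/2}\log N)$, and
\begin{align*}
\av{s}_\rB&=-1-\frac\gamma2, & \av{s^2}_\rB&=\frac43+\gamma+\frac{\gamma^2}4-\frac{\pi^2}{72},\\
\av{s}_\rE&=-\frac\gamma2, & \av{s^2}_\rE&=\frac{\gamma^2}4+\frac{5\pi^2}{24}-2 .
\end{align*}
\item[(d)] The mean and the variance of $S_N$ have asymptotic expansions to every order, in powers of $N^{-1/2}$ and $\log N$. In particular,
\begin{align*}
\av{S_N}_\rB&=\tfrac12N\log N+N\av{s}_\rB+\tfrac14\sqrt{\pi N}\log N+\bigO(\sqrt N),\\
\av{S_N}_\rE&=\tfrac12N\log N+N\av{s}_\rE-\tfrac12\sqrt{\pi N}+\bigO(\log N).
\end{align*}
\end{enumerate}
\end{theorem}

In \cite{CES} the error for $k=2$ is $\bigO(N^{-1/2}\log^2N)$. That paper also summarises its results as $S_N\stackrel{d}{=}\frac12N\log N+Ns+\bigO(\log N)$. By (d), if the law of $s$ does not depend on $N$, this remainder cannot be $\bigO(\log N)$, either uniformly or in mean. We therefore read that formula as the limit law and the moment asymptotics that are derived there.

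In Section~\ref{sec:opt} we prove (a), by a condensed form of the argument of \cite{CES}. The simplification is in Section~\ref{sec:stat}, where (b) and (c) are deduced from one exact formula. The higher-order corrections (d) come from the same count, and are treated in Appendix~\ref{app}.

Several ingredients are borrowed. Reducing a random tree to the subtree spanned by a few random vertices is the method of Aldous \cite{Aldous}. Pitman \cite{Pitman} described the Brownian bridge and excursion at independent uniform times, and our limit density \eqref{eq:rho} is a marginal of such laws, although we derive it directly. The classical series $x$ below also appears in \cite{CES}, where an equivalent two-point generating function is summed over the levels and then expanded at its singularity. We extract its coefficients first, which can be done exactly, and this is what removes the analysis. Handling Catalan statistics through binomial sums goes back to de Bruijn, Knuth and Rice \cite{BKR}.

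\section{Optimal matchings at $p=1$}\label{sec:opt}

\subsection{Characterization and enumeration}

Given a matching, call a point \emph{pending at $t$} if it is among the first $t$ points and its partner is not. Let $k_t$ be the number of such points, which is the number of links over $(p_t,p_{t+1})$. The other points among the first $t$ form white--black pairs. Hence $k_t\ge|h_t|$, with equality exactly when the pending points all have the same colour, and
\begin{equation}\label{eq:lb}
H(\pi)=\sum_{t<2N}(p_{t+1}-p_t)\,k_t\ \ge\ \sum_{t<2N}(p_{t+1}-p_t)\,|h_t| .
\end{equation}

We build the matchings that attain this bound from left to right. Suppose that the points pending at $t-1$ have a single colour. If step $t$ is opening, none of them has the colour opposite to $p_t$, so $p_t$ must join them. If step $t$ is closing, all $|h_{t-1}|=\barh_t$ of them have the opposite colour. Then $k_t=|h_t|$ holds exactly when $p_t$ is linked to one of them, and any one will do. No point is left at the end, because $h_{2N}=0$. So the bound \eqref{eq:lb} is attained by exactly $\prod_{t\text{ closing}}\barh_t$ matchings, which proves Theorem~\ref{thm}(a).

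\subsection{Arches}

Pair the opening and closing steps as left and right parentheses, and call the $N$ pairs \emph{arches}. An arch \emph{covers} itself and the arches nested inside it. The two steps of an arch have the same level, equal to the number of arches that cover it. If $L_i$ is the number of arches of level $i$, then
\begin{equation}\label{eq:sN}
\sum_{i\ge1}L_i=N,\qquad S_N=\sum_{i\ge1}L_i\log i,\qquad s_N=\frac1N\sum_{i\ge1}L_i\log\frac{i}{\sqrt N}.
\end{equation}
Thus $s_N$ is an average over one uniformly chosen arch, and $s_N^2$ is an average over two independent ones.

\section{Statistical properties of $S_N$}\label{sec:stat}

\subsection{The two-point function at finite $N$}

Put $q_m=\binom{2N}{N+m}\big/\binom{2N}{N}$ for $m\ge0$, so that $q_m=0$ for $m>N$.

\begin{proposition}\label{prop:exact}
For $i,j\ge1$ and $M=\max(i,j)$,
\begin{align}
\av{L_iL_j}_\rE&=(N+1)\,(q_M+q_{M+1}-2q_{i+j+1}),\label{eq:LE}\\
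\av{L_iL_j}_\rB&=2\sum_{r\ge0}(r+1)\,(q_{M+r}+q_{M+r+1}+2q_{i+j+r}).\label{eq:LB}
\end{align}
\end{proposition}

\begin{proof}
Let $B$ and $C$ be the generating functions of bridges and Dyck paths, with weight $z$ for each pair of steps, and let $x=zC^2$. Cutting a walk from $0$ to $2m$ at its last visits to $0,\dots,2m-1$ leaves a bridge, $2m$ up-steps and $2m$ Dyck paths. Hence
\begin{equation}\label{eq:coef}
[z^N]\,Bx^m=\binom{2N}{N+m}.
\end{equation}
The Catalan numbers are $\binom{2N}{N}-\binom{2N}{N+1}$, so $C=(1-x)B$.

We count paths with an ordered pair of marked arches, possibly equal, of levels $i$ and $j$. Erase every arch that covers neither of them, and call what is left the \emph{skeleton}. If $a$ arches cover both marks, the skeleton has $m=i+j-a$ arches, so $M\le m\le i+j$. For $m=M$ it is a single nested chain, and has one possible marked shape. For $m>M$ it consists of $a$ nested arches around two adjacent chains, and has two marked shapes, according to which mark is on the left. The number $d$ of its outermost arches is $2$ if $m=i+j$, and $1$ otherwise.

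An erased arch covers no arch of the skeleton. So the path is recovered, in a unique way, by filling the $2m+1$ gaps before, between and after the steps of the skeleton. For excursions, each gap receives an arbitrary Dyck path. For bridges, each outermost arch is placed above or below the axis, the $d+1$ gaps on the axis receive arbitrary bridges, and the other gaps receive Dyck paths pointing away from the axis. A marked shape therefore contributes
\begin{equation}\label{eq:weights}
z^mC^{2m+1}=(1-x)\,Bx^m\quad(\rE),\qquad
2^dz^mC^{2m-d}B^{d+1}=\Big(\frac{2}{1-x}\Big)^{d}Bx^m\quad(\rB).
\end{equation}
Summing over the shapes, we get for excursions and for bridges respectively
\begin{align*}
(1-x)B\Big(x^M+2\sum_{M<m\le i+j}x^m\Big)&=B\,(x^M+x^{M+1}-2x^{i+j+1}),\\
\frac{2B}{1-x}\Big(x^M+2\sum_{M<m<i+j}x^m\Big)+\frac{8Bx^{i+j}}{(1-x)^2}&=\frac{2B}{(1-x)^2}\,(x^M+x^{M+1}+2x^{i+j}).
\end{align*}
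Now apply \eqref{eq:coef} and divide by the number of paths.
\end{proof}

\subsection{The two-point function at large $N$}

For $u,v>0$ set $i=\lceil u\sqrt N\rceil$ and $j=\lceil v\sqrt N\rceil$, and define
\[
\rho_N(u,v)=\frac{\av{L_iL_j}}{N},\qquad \ell_N(u)=\log\frac{i}{\sqrt N}.
\]
By \eqref{eq:sN}, $\rho_N$ is a probability density on $(0,\infty)^2$, and
\begin{equation}\label{eq:mom}
\av{s_N}=\iint\ell_N(u)\,\rho_N\,du\,dv,\qquad
\av{s_N^2}=\iint\ell_N(u)\,\ell_N(v)\,\rho_N\,du\,dv .
\end{equation}
Replacing binomials by Gaussians in Proposition~\ref{prop:exact} leads to
\begin{equation}\label{eq:rho}
\rho(u,v)=g(\max(u,v))\pm g(u+v),\qquad
g_\rB(t)=4\int_0^\infty y\,e^{-(t+y)^2}dy,\qquad g_\rE(t)=2e^{-t^2}.
\end{equation}
Here and below, the upper sign is for bridges and the lower sign for excursions.

\begin{lemma}\label{lem:local}
Uniformly in $u,v>0$, we have $\rho_N=\rho+\bigO(N^{-1/2}e^{-u-v})$. In particular, $\rho$ and $\rho_N$ are $\bigO(e^{-u-v})$.
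\end{lemma}

\begin{proof}
We first check the usual local estimate
\begin{equation}\label{eq:gauss}
q_m=e^{-t^2}+\bigO(N^{-1/2}e^{-2t})\qquad\text{for } t\ge0,\ |m-t\sqrt N|\le3 .
\end{equation}
For $m\le N$,
\begin{equation}\label{eq:prod}
\log q_m=\sum_{r=1}^m\log\frac{1-\theta_r}{1+\theta_r},\qquad\theta_r=\frac{2r-1}{2N+1}.
\end{equation}
Each term is at most $-2\theta_r$, so $q_m\le e^{-m^2/2N}$. If $t>N^{1/6}$, both $q_m$ and $e^{-t^2}$ are then $\bigO(e^{-t^2/4})$, which gives \eqref{eq:gauss}. If $t\le N^{1/6}$, then \eqref{eq:prod} equals $-2m^2/(2N+1)+\bigO(m^4/N^3)=-t^2+\bigO((1+t)/\sqrt N)$, which again gives \eqref{eq:gauss}.

For excursions, insert \eqref{eq:gauss} in \eqref{eq:LE} and use $2\max(u,v)\ge u+v$. For bridges, write \eqref{eq:LB} as
\[
\rho_N(u,v)=2\int_0^\infty\frac{r+1}{\sqrt N}\,(q_{M+r}+q_{M+r+1}+2q_{i+j+r})\,dy,\qquad r=\lfloor y\sqrt N\rfloor .
\]
Insert \eqref{eq:gauss} and $(r+1)/\sqrt N=y+\bigO(N^{-1/2})$. The error in the integrand is $\bigO(N^{-1/2}(1+y)e^{-u-v-2y})$, and integrating over $y$ proves the claim.
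\end{proof}

We shall also use the elementary bounds
\begin{equation}\label{eq:ell}
0\le\ell_N(u)-\log u\le\log\Big(1+\frac1{u\sqrt N}\Big),\qquad|\ell_N(u)|\le1+|\log u| .
\end{equation}

\subsection{Convergence to the Brownian functional}

We use the invariance principle for bridges \cite{Liggett} and for excursions \cite{Kaigh}: the linearly interpolated path $(h_{2N\tau}/\sqrt{2N})_{0\le\tau\le1}$ converges in law to $X$, for the uniform norm.

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Each arch has two steps, so $s_N=\int_0^1\log(\barh_{\lceil2N\tau\rceil}/\sqrt N)\,d\tau$. Define $s_{N,\delta}$ and $s_\delta$ by replacing $\log(\cdot)$ with $\log\max(\cdot,\delta)$ in this integral and in the one for $s$. The truncated logarithm is Lipschitz, and $\barh_{\lceil2N\tau\rceil}$ is within $1$ of $|h_{2N\tau}|$. Hence $s_{N,\delta}\to s_\delta$ in law, jointly for finitely many $\delta>0$.

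By Lemma~\ref{lem:local}, the marginals of $\rho_N$ are bounded by a constant $K$. Since $\ell_N(u)\ge\log u$,
\[
\av{|s_{N,\delta}-s_N|}\le K\int_0^\delta\log(\delta/u)\,du=K\delta .
\]
For $0<\eta<\delta$, the variables $s_{N,\delta}-s_{N,\eta}$ lie in $[0,\log(\delta/\eta)]$ and have mean at most $K\delta$. So $\av{s_\delta-s_\eta}\le K\delta$, and letting $\eta\downarrow0$ gives $\av{|s_\delta-s|}\le K\delta$. As $\delta$ is arbitrary, $s$ is almost surely finite and $s_N\to s$ in law.

Finally, Jensen's inequality in \eqref{eq:sN} gives $\av{|s_N|^k}\le\iint|\ell_N(u)|^k\rho_N$ for every $k\ge1$. This is bounded in $N$, by Lemma~\ref{lem:local} and \eqref{eq:ell}, so all moments converge.
\end{proof}

\subsection{The first two moments}

\begin{proof}[Proof of Theorem~\ref{thm}(c)]
By Lemma~\ref{lem:local} and \eqref{eq:ell}, replacing $\rho_N$ by $\rho$ in \eqref{eq:mom} costs $\bigO(N^{-1/2})$. Replacing $\ell_N$ by $\log$ then costs at most a constant times
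\[
\int_0^\infty e^{-u}\log\Big(1+\frac1{u\sqrt N}\Big)du=\bigO(N^{-1/2}\log N).
\]
In view of (b), this proves the error bound. It also shows that $\av s$ and $\av{s^2}$ are the coefficients of $a$ and of $ab$ in the Taylor series at the origin of $F(a,b)=\iint u^av^b\rho\,du\,dv$.

Put $c=a+b$. Integrating the two terms of \eqref{eq:rho} at fixed $\max(u,v)$ and at fixed $u+v$, we find
\begin{equation}\label{eq:F}
F(a,b)=\left[\frac1{1+a}+\frac1{1+b}\pm\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(2+c)}\right]\int_0^\infty t^{c+1}g(t)\,dt .
\end{equation}
For excursions the last integral is $\Gamma(1+c/2)$. For bridges it is
\[
4\int_0^\infty e^{-y^2}\int_0^y(y-t)\,t^{c+1}\,dt\,dy=\frac{\Gamma(1+c/2)}{3+c}.
\]
We expand modulo $a^2$ and $b^2$, so that $c^2\equiv2ab$. From $\log\Gamma(1+y)=-\gamma y+\frac12\zeta(2)y^2+\cdots$ we get
\[
\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(2+c)}\equiv1-c+(2-\zeta(2))\,ab,\qquad
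\Gamma(1+c/2)\equiv1-\frac\gamma2\,c+\frac{\gamma^2+\zeta(2)}4\,ab .
\]
Therefore
\begin{align*}
F_\rB&\equiv\Big(1-c+\frac{4-\zeta(2)}3\,ab\Big)\Gamma(1+c/2)
\equiv1-\Big(1+\frac\gamma2\Big)c+\Big(\frac43+\gamma+\frac{\gamma^2}4-\frac{\zeta(2)}{12}\Big)ab,\\
F_\rE&\equiv\big(1+(\zeta(2)-2)\,ab\big)\,\Gamma(1+c/2)
\equiv1-\frac\gamma2\,c+\Big(\frac{\gamma^2}4+\frac{5\zeta(2)}4-2\Big)ab .
\end{align*}
Since $\zeta(2)=\pi^2/6$, these are the four stated values.
\end{proof}

\appendix

\section{Finite-size corrections to all orders}\label{app}

Here we prove Theorem~\ref{thm}(d), by the method of \cite{BKR}. Nothing above depends on this appendix.

\subsection{The moments as binomial sums}

The skeleton of a single arch of level $i$ has $m=i$ and $d=1$. So \eqref{eq:weights} gives $\av{L_i}_\rE=(N+1)(q_i-q_{i+1})$ and $\av{L_i}_\rB=2\sum_{m\ge i}q_m$. Put
\[
A_m=\sum_{\max(i,j)=m}\log i\,\log j=(\log m!)^2-(\log(m-1)!)^2,\qquad
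D_m=\sum_{i+j=m}\log i\,\log j ,
\]
with $i,j\ge1$ and $A_0=0$. By \eqref{eq:sN} and Proposition~\ref{prop:exact}, we have exactly
\begin{align*}
\av{S_N}_\rB&=2\sum_{m\ge2}q_m\log m!\,,&
\av{S_N^2}_\rB&=2\sum_{m\ge2}q_m\sum_{n=1}^m(m-n+1)(A_n+A_{n-1}+2D_n),\\
\av{S_N}_\rE&=(N+1)\sum_{m\ge2}q_m\log\frac m{m-1},&
\av{S_N^2}_\rE&=(N+1)\sum_{m\ge2}q_m\,(A_m+A_{m-1}-2D_{m-1}).
\end{align*}

Call a sequence \emph{regular} if, for every $K$, it is a finite linear combination of terms $m^a\log^bm$, with $a\in\mathbb Z$ and $b\in\mathbb N$, up to $\bigO(m^{-K})$. Sums, products and shifts preserve regularity. So do partial sums, by the Euler--Maclaurin formula. Hence $\log m!$ and $A_m$ are regular.

For $D_m$ we use the Euler--Maclaurin formula with logarithmic endpoint singularities \cite{Sidi}. Suppose that $f\in C^\infty(0,1)$ has, at each endpoint, a termwise differentiable expansion in $\delta^n$ and $\delta^n\log\delta$, where $n\in\mathbb N$ and $\delta$ is the distance to that endpoint. Then $\sum_{0<i<m}f(i/m)$ is regular. This applies to $f(t)=\log t$ and $f(t)=\log t\,\log(1-t)$. Writing $\log i=\log m+\log(i/m)$, and likewise for $j$, shows that $D_m$ is regular.

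Up to the factor $N+1$, each of the four moments is thus a sum $\sum_mw_mq_m$, with $w$ regular and independent of $N$.

\subsection{Expansion of the sums}

The sum $\sum_{r\le m}(2r-1)^{2k+1}$ is a polynomial of degree $k+1$ in $m^2$. Expand \eqref{eq:prod} in Taylor series for $m\le N^{2/3}$, and use $q_m\le e^{-m^2/2N}$ for larger $m$. This gives polynomials $P_0=1,P_1,\dots$ such that, for every $K$ and uniformly in $m$,
\begin{equation}\label{eq:edge}
q_m=e^{-m^2/N}\sum_{n<K}N^{-n}P_n(m^2/N)+\bigO(N^{-K}e^{-m^2/4N}).
\end{equation}
Powers of $m$ can be absorbed in $w$, so it suffices to expand
\[
\sum_{m\ge1}w_me^{-m^2/N}=\frac1{2\pi\mathrm i}\int_{\Re y=y_0}\Gamma(y)\,N^y\,W(2y)\,dy,\qquad W(y)=\sum_{m\ge1}w_mm^{-y},
\]
for regular $w$ and large $y_0$. In any right half-plane, $W$ is a finite combination of derivatives $\zeta^{(b)}(y-a)$ plus a bounded holomorphic function. So $W$ has poles only at integers, and grows polynomially in vertical strips, where $\Gamma$ decays exponentially. We may therefore move the contour as far to the left as we wish. The residues are terms $N^{a/2}\log^bN$, and they form the required expansion.

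For the two means, replacing $q_m$ by $e^{-m^2/N}$ changes $\av{S_N}$ by $\bigO(\log N)$, by \eqref{eq:edge} with $K=1$. The rightmost pole gives the terms of order $N\log N$ and $N$, which are known from (c).

For bridges, $w_m=2m\log m-2m+\log m+\bigO(1)$. The next pole is at $y=\frac12$, where $W(2y)\sim(2y-1)^{-2}$. It contributes $\frac14\sqrt{\pi N}\log N+\bigO(\sqrt N)$.

For excursions, $w_m=m^{-1}+\frac12m^{-2}+\bigO(m^{-3})$. The next pole is at $y=-\frac12$, where $W(2y)$ has residue $\frac14$. It contributes $\frac14\Gamma(-\frac12)(N+1)N^{-1/2}=-\frac12\sqrt{\pi N}+o(1)$, and the remaining terms are $\bigO(\log N)$. This completes the proof of (d). \qed

\end{document}
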